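\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\title{Coloured Tverberg partitions of $3r-1$ points in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\defn}[1]{\textbf{\textit{#1}}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
We prove that three colour classes of $r-1$ points in the plane, together with any two uncoloured points, can be divided into $r$ parts whose convex hulls have a common point, with no colour repeated in any part. This holds for every $r$. The optimal coloured Tverberg theorem uses one uncoloured point but requires $r$ to be prime, and the planar theorem of B\'ar\'any and Larman uses three. The proof combines a min-max theorem for rainbow triangles with a turning number argument. We do not decide whether one uncoloured point suffices in the plane for composite $r$.
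\end{abstract}

\section{Introduction}

\subsection{The optimal coloured Tverberg problem}

Tverberg \cite{Tv} proved that any $(d+1)(r-1)+1$ points in $\RR^d$ can be divided into $r$ parts whose convex hulls intersect. The planar case is due to Birch \cite{Bi}, and the number of points cannot be reduced.

In the coloured versions of this theorem, some of the points have colours, and each part must be \defn{rainbow}: it may not contain two points of the same colour. B\'ar\'any and Larman conjectured that $d+1$ colour classes of $r$ points always suffice. They proved this in the plane.

\begin{theorem}[B\'ar\'any--Larman \cite{BL}]
\label{thm:BL}
Three colour classes of $k$ points in $\RR^2$ can be partitioned into $k$ rainbow triangles with a common point.
\end{theorem}

Blagojevi\'c, Matschke and Ziegler found a coloured theorem that needs no more points than Tverberg's.

\begin{theorem}[Optimal coloured Tverberg theorem \cite{BMZ}]
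\label{thm:BMZ}
Let $r$ be prime. Given $d+1$ colour classes of $r-1$ points in $\RR^d$ and one uncoloured point, there are $r$ disjoint rainbow sets whose convex hulls intersect.
\end{theorem}

This implies the B\'ar\'any--Larman conjecture when $r+1$ is prime. Sober\'on \cite{So} has recently proved the conjecture when $r$ is prime, and has given a counterexample to a conjectured extension of Theorem~\ref{thm:BMZ} to non-prime $r$.

Primality enters Theorem~\ref{thm:BMZ} through a degree that is only determined modulo $r$. This is also the case in the geometric proof of Matou\v{s}ek, Tancer and Wagner \cite{MTW}, who discuss the problem of non-prime $r$. An account of the planar problem is given in \cite{Zi}. For other constrained forms of Tverberg's theorem with an arbitrary number of parts, see \cite{BB,BKZ}.

\subsection{Two uncoloured points}

Consider three colour classes of $r-1$ points in the plane. How many uncoloured points must be added to guarantee $r$ intersecting rainbow sets? At least one is needed, since Tverberg's bound is sharp. Three are enough, because we can give them different colours and apply Theorem~\ref{thm:BL}. To our knowledge, this was the best bound valid for all $r$. Our main result is that two are enough.

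\begin{theorem}
\label{thm:main}
Let $r\geq2$. Let $A,B,C$ be colour classes of $r-1$ points in $\RR^2$, and let $z,z'$ be any two uncoloured points. Among these $3r-1$ points there are $r$ disjoint rainbow sets whose convex hulls have a common point.
\end{theorem}

The points are labelled and may coincide. Each colour class has fewer than $r$ points, so unused points can be added to the sets to make a rainbow partition. Taking $z'=z$ gives a statement about exactly $3r-2$ points.

\begin{corollary}
For $d=2$, the conclusion of Theorem~\ref{thm:BMZ} holds for every $r$, if the uncoloured point is allowed to belong to two of the sets.
\end{corollary}

Theorem~\ref{thm:main} falls one point short of the optimal statement. It leaves only the values one and two for the number of uncoloured points needed, and we do not determine which is correct for composite $r$.

The proof uses a coloured analogue of half-plane depth. We show that a point of depth exactly $r-1$ lies in $r-1$ disjoint rainbow triangles (Theorem~\ref{thm:minmax}). We then walk around the boundary of the region of depth at least $r-1$. There, one triangle can give up a vertex, and the direction of this spare vertex makes a full turn during the walk. At some stage it must pass the direction opposite to $z$, and this produces the required sets.

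\subsection{An example}
\label{sec:example}

For $r=2$, the region is a single triangle $abc$. If it contains $z$, we use $\{z\}$ and $\{a,b,c\}$. Otherwise, let a point $o$ travel around its boundary. The vector $o-z$ has winding number zero.

When $o$ is on a side, the spare vertex is the opposite vertex. At a corner, we let its direction sweep across the angle from one spare vertex to the next. This direction has winding number one, so at some moment it agrees with the direction of $o-z$. If this happens on the side $ab$, we use $\{a,b\}$ and $\{z,c\}$. If it happens at the corner $a$, we use $\{a\}$ and $\{z,b,c\}$.

For larger $r$, the region need not be convex, the triangles change as we walk, and consecutive spare vertices may have the same colour. The point $z'$ is used to deal with these transitions.

\subsection{Outline}

In Section~\ref{sec:prelim} we define depth, and deduce the min-max theorem from a lemma about coloured points on a line. In Section~\ref{sec:walk} we attach an integer index to each spare vertex, state two lemmas about this index, and deduce Theorem~\ref{thm:main}. These two lemmas are proved in Section~\ref{sec:index}. The lemma about points on a line is proved in Section~\ref{sec:brackets}, using network flows. Section~\ref{sec:conclusion} describes what remains open.

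\section{Preliminaries}
\label{sec:prelim}

\subsection{Conventions}

Put $m=r-1$, $Y=A\cup B\cup C$ and $X=Y\cup\{z,z'\}$. A \defn{solution} is a family of $m+1$ disjoint rainbow subsets of $X$ whose convex hulls intersect.

Having a solution is a closed condition on $X$. We may therefore assume that no three points of $X$ are collinear, and that no point outside $X$ lies on three lines spanned by $X$.

Let $W$ be a set coloured with three colours. An \defn{edge} of $W$ is a pair of points of different colours, and a \defn{triangle} is a triple of points of different colours. We use the same words for their convex hulls. Thus $W\setminus e$ is $W$ with the two endpoints of $e$ removed. A point $o$ is \defn{generic} for $W$ if it is not in $W$ and lies on no edge of $W$.

\subsection{Flat sets and depth}

\begin{definition}
Let $o$ be generic for $W$. A subset $U\subseteq W$ is \defn{flat} at $o$ if we can choose real arguments $\varphi(v)$ of the vectors $v-o$, for $v\in U$, so that
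\[
|\varphi(v)-\varphi(w)|<\pi
\quad\text{whenever $v$ and $w$ have different colours.}
\]
The \defn{depth} $\delta_o(W)$ is the minimum of $|W\setminus U|$ over all flat subsets $U$.
\end{definition}

\begin{proposition}
\label{prop:flat}
\leavevmode
\begin{enumerate}[(i)]
\item If $U$ is flat at $o$, then every triangle containing $o$ has a vertex outside $U$.
\item A flat set $U$ remains flat along any path of points generic for $U$. Hence depth changes by at most one when $o$ crosses a single edge.
\item A set with at least two colours is flat at $o$ if and only if some ray from $o$ misses all its edges. Given such a ray, we may measure the arguments from it.
\end{enumerate}
\end{proposition}

\begin{proof}
A flat triangle lies in an open half-plane with $o$ on its boundary, which gives (i). For (ii), continue the arguments along the path. A difference can reach $\pi$ only on an edge. To cross an edge, first remove one of its endpoints from $U$.

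For (iii), any two points of the set are joined by a path of at most two edges. So the arguments of a flat set span less than $2\pi$, and any direction outside their range gives a ray. Conversely, if an edge misses the ray, then the arguments of its endpoints, measured from the ray, differ by less than $\pi$.
\end{proof}

We will often use (i) in the following form. If $|W\setminus U|\leq j$ and there are $j$ disjoint triangles containing $o$, then $W\setminus U$ consists of exactly one vertex from each triangle. Note also that deleting a point of $W$ lowers the depth by zero or one.

\subsection{Brackets}

Let $U\subseteq W$ be flat at $o$, with at least two colours. Fix an interval of length $2\pi$ containing the arguments $\varphi(v)$ in its interior. We call the points of $U$ \defn{marks} and the points of $W\setminus U$ \defn{thresholds}.

The \defn{position} of a mark $v$ is $\varphi(v)$. The position of a threshold $p$ is the argument of the \emph{opposite} vector $o-p$, taken in the fixed interval. In inequalities, a point stands for its position. A triangle with one threshold and two marks contains $o$ if and only if the threshold lies between the marks.

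This leads to a problem on the real line. Suppose we are given $k$ thresholds and $2k$ marks at distinct positions, with $k$ points of each colour in total. A \defn{bracket} consists of a threshold, a mark below it, and a mark above it, of three different colours. For a colour $s$ and an interval $I$, put
\[
E_s(I)=\#\{\text{marks in $I$ not of colour $s$}\}
-\#\{\text{thresholds in $I$ of colour $s$}\}.
\]
A bracket contributes at most one to $E_s(I)$.

\begin{lemma}
\label{lem:brackets}
The $3k$ points can be partitioned into brackets if the following conditions hold.
\begin{enumerate}
\item[\textup{(L)}] The thresholds can be assigned distinct marks, each below its threshold and of a different colour from it.
\item[\textup{(U)}] The same is true with ``above'' in place of ``below''.
\item[\textup{(I)}] $E_s(I)\leq k$ for every colour $s$ and interval $I$.
\end{enumerate}
\end{lemma}

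We prove Lemma~\ref{lem:brackets} in Section~\ref{sec:brackets}. It has the following geometric consequence.

\begin{theorem}
\label{thm:minmax}
Suppose $W$ has $k$ points of each colour and $\delta_o(W)=k$. Then $W$ can be partitioned into $k$ triangles containing $o$.
\end{theorem}

\begin{proof}
Choose a flat set of $2k$ marks. After a small perturbation of $o$, all positions are distinct. We show that if a condition of Lemma~\ref{lem:brackets} fails, then there is a flat set with more than $2k$ points.

Suppose $E_s(I)>k$. Take the marks in $I$ not of colour $s$, all marks of colour $s$, and the thresholds of colour $s$ outside $I$. This set has $k+E_s(I)$ points. Give a threshold $p$ the argument $p+\pi$ if it is below $I$, and $p-\pi$ if it is above. With these arguments the set is flat.

Suppose (L) fails. For a set $F$ of thresholds, let $N(F)$ be the set of marks lying below some differently coloured member of $F$. By Hall's theorem, there is an inclusion-minimal $F$ with $|N(F)|<|F|$. Take $F$ together with all marks outside $N(F)$, and give each $p\in F$ the argument $p+\pi$. This set has more than $2k$ points. To see that it is flat, we need only check that $q-p<\pi$ for differently coloured thresholds $p<q$ in $F$.

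Let $s$ be the colour of $p$. By minimality, there is a mark $v<p$ not of colour $s$. We claim that there is a mark $w>q$ of colour $s$, so that $q-p<w-v<\pi$. If there is none, then $N(F)$ contains all marks of colour $s$. Their number equals the number of thresholds not of colour $s$. Writing $F_s$ for the members of $F$ of colour $s$, we obtain
\[
|N(F_s)|\leq |N(F)|-|F\setminus F_s|<|F_s|,
\]
contrary to minimality. Condition (U) is symmetric.
\end{proof}

\subsection{Two sufficient conditions}

\begin{lemma}
\label{lem:deep}
Give $z$ and $z'$ two different colours from $A,B,C$, and let $e$ be an edge of $X$ whose endpoints have these two colours. If $o\in e$ is generic for $X\setminus e$ and $\delta_o(X\setminus e)\geq m$, then there is a solution.
\end{lemma}

\begin{proof}
Say the two colours are $A$ and $B$. Consider all pairs $(f,p)$, where $f$ is an $AB$-edge of $X$ and $p\in f$ is generic for $X\setminus f$. The endpoints of $f$ are allowed. If $\delta_p(X\setminus f)=m$ for some pair, then Theorem~\ref{thm:minmax} gives $m$ triangles, which form a solution with $f$.

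Suppose this never happens. Depth changes in steps of at most one along $e$, so it exceeds $m$ at all generic points of $e$. At an endpoint, replacing $e$ by an adjacent $AB$-edge lowers the depth by at most one, so it still exceeds $m$. The graph of $AB$-edges is connected, and hence the depth exceeds $m$ for all pairs. But if $p$ is a vertex of the convex hull of $X\setminus C$, then $X\setminus(C\cup f)$ is flat at $p$, and the depth is at most $|C|=m$.
\end{proof}

\begin{lemma}
\label{lem:split}
Suppose that edges $e,h$ of $Y$ cross at $q$, and that $c,c'\in Y\setminus(e\cup h)$ both have the colour missing from $e$ and lie on the same side of $e$. Suppose that $q\in\operatorname{conv}\{z,c,c'\}$, and that the rest of $Y$ can be partitioned into $m-2$ triangles containing $q$. Then there is a solution.
\end{lemma}

\begin{proof}
The three cones spanned by pairs of the vectors $z-q$, $c-q$, $c'-q$ cover the plane. If $q-z'$ lies in a cone involving $z$, then $\{z,z',c\}$ or $\{z,z',c'\}$ has $q$ in its convex hull. Use this set, $e$, $h$ and the $m-2$ triangles.

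Otherwise, both $q-z$ and $q-z'$ lie in the cone of $c$ and $c'$. Label the endpoints $a,b$ of $e$ so that $a,c,c',b$ occur in this order around $q$. Use $\{z,a,c'\}$, $\{z',b,c\}$, $h$ and the $m-2$ triangles.
\end{proof}

\section{The boundary walk}
\label{sec:walk}

Throughout Sections~\ref{sec:walk} and~\ref{sec:index}, we assume for a contradiction that there is no solution.

\subsection{Spare vertices}

The edges of $Y$ divide the plane into open cells, on each of which $\delta_o(Y)$ is constant. Call a cell \defn{deep} if this depth is at least $m$. By Theorem~\ref{thm:BL} and general position, there is a deep cell. Let $\Omega$ be a connected component of the union of the closures of the deep cells. It is bounded.

\begin{proposition}
\label{prop:ray}
Some ray from $z$ misses $\Omega$.
\end{proposition}

\begin{proof}
If $\delta_z(Y)=m$, then Theorem~\ref{thm:minmax} gives a solution with $\{z\}$ as one set. If $\delta_z(Y)>m$, colour $z$ with $A$ and $z'$ with $B$, and apply Lemma~\ref{lem:deep} at $o=z$ to an edge from $z$ to a point of $B$. Thus $\delta_z(Y)<m$.

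Choose a flat set of more than $2m$ points and a ray from $z$ missing its edges. We can arrange that the ray also avoids $Y$ and all crossings of edges. The set is flat at every point of the ray, so the ray misses $\Omega$.
\end{proof}

Walk counterclockwise around the outer boundary of $\Omega$, keeping the unbounded component of its complement on the right. The walk may touch itself, but a small push to the right makes it a simple closed curve. Its total turning is therefore $2\pi$. The points of $Y$ and the crossings of edges divide the walk into straight \defn{pieces}.

Let $\theta$ be the argument of the direction of travel, changed at each corner by the turning angle in $(-\pi,\pi)$. Let $\zeta$ be a continuous argument of $o-z$, where $o$ is the moving point. After one circuit, $\theta$ has increased by $2\pi$, while $\zeta$ is unchanged by Proposition~\ref{prop:ray}.

\begin{definition}
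Consider a piece lying on an edge $e$. A point $u\in Y\setminus e$ is a \defn{spare vertex} for the piece if $Y\setminus(e\cup\{u\})$ can be partitioned into $m-1$ triangles containing the piece. We call such a partition a \defn{witness} for $u$.
\end{definition}

A spare vertex has the colour missing from $e$. We now show that one exists, and set up notation that will be used for every piece.

The cells on the left and right of the piece have depths $m$ and $m-1$. Choose a flat set $U$ in the right cell, with complement $S$ of size $m-1$. By Theorem~\ref{thm:minmax}, there are $m$ disjoint triangles containing the left cell. One of them avoids $S$, so it does not contain the right cell. It must have $e$ as a side. Its third vertex is spare, and lies to the left of $e$.

Continue the arguments of $U$ from the right cell onto the piece. The endpoints of $e$ and this third vertex all lie in $U$, so we can normalize the arguments to make the forward endpoint of $e$ have position $\theta$ and the backward endpoint have position $\theta+\pi$. We regard $U$ as the marks, $S$ as the thresholds, and $z$ as an additional threshold. The following facts follow from flatness.
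\begin{enumerate}[(a)]
\item A mark to the left of $e$ has position in $(\theta,\theta+\pi)$. Every mark of the colour missing from $e$ is of this kind.
\item A mark above $\theta+\pi$ has the colour of the forward endpoint. A mark below $\theta$ has the colour of the backward endpoint. These two kinds of marks cannot both occur.
\item Every triangle of a witness has exactly one threshold, and so is a bracket. Every spare vertex is a mark.
\end{enumerate}

\subsection{The index}

If a spare vertex satisfies $u\equiv\zeta\pmod{2\pi}$ somewhere on a closed piece, then $e$, $\{z,u\}$ and a witness form a solution. So this does not happen, and the \defn{index}
\[
\left\lfloor\frac{u-\zeta}{2\pi}\right\rfloor
\]
of $u$ is constant along the piece. We will establish the following two lemmas.

\begin{lemma}
\label{lem:piece}
All spare vertices for a given piece have the same index.
\end{lemma}

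\begin{lemma}
\label{lem:step}
The index does not increase from one piece to the next.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
After one circuit, the position of a spare vertex has increased by $2\pi$, since it lies in $(\theta,\theta+\pi)$. As $\zeta$ is unchanged, the index has increased by one. This contradicts Lemmas~\ref{lem:piece} and~\ref{lem:step}.
\end{proof}

\section{Changes of the index}
\label{sec:index}

In each argument below, we add a multiple of $2\pi$ to $\zeta$ so that it lies between the two spare vertices being compared. When we work at an interior point of a piece, we choose it on no other line spanned by $X$.

\subsection{Thresholds in a single gap}

We first exclude a configuration that arises in both proofs.

\begin{lemma}
\label{lem:gap}
Consider a point $o$ of a piece on an edge $e$, and let $C$ be the colour missing from $e$. The following cannot all hold.
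\begin{enumerate}[(i)]
\item $S$ contains no point of $C$.
\item The positions of all points of $S\cup\{z,z'\}$, regarded as thresholds, lie in one gap between consecutive marks of colour $C$.
\item There is a spare vertex on each side of this gap.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose they hold. Let $\alpha$ and $\beta$ be the numbers of $C$-marks below and above the gap, so $\alpha+\beta=m$. Let $V=U\setminus(C\cup e)$. By a matching we mean a bijection $S\to V$ that pairs points of different colours. Its \emph{height} is the number of pairs in which the mark is above the threshold. Such a pair forms a bracket with any lower $C$-mark, and each of the other pairs forms a bracket with any upper $C$-mark. By (iii), there are matchings of heights $\alpha$ and $\alpha-1$.

Exchanging the partners of two thresholds of the same colour changes the height by at most one. Any two matchings are related by such exchanges, so the heights that occur form an interval of integers.

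Write $a,b$ for the endpoints of $e$ at positions $\theta,\theta+\pi$. By fact (b) and symmetry, we may assume that no mark is below $\theta$. Then the ray from $o$ through $a$ misses all edges of $U\setminus e$. Move $o$ along $e$ towards $a$, leaving the piece if necessary. The set $U\setminus e$ stays flat, with arguments in $(\theta,\theta+2\pi)$. The thresholds and the $C$-marks keep their positions in $(\theta,\theta+\pi)$.

Stop at the first of the three events below. Until then, no matching changes its height between $\alpha-1$ and $\alpha$, so both of these heights continue to occur.

\emph{Some matching has one pair at equal positions, and exactly $\alpha-1$ other pairs with the mark above the threshold.} The coincident pair is an edge through $o$. Complete the other pairs to brackets. This leaves a lower $C$-mark $c$ and an upper $C$-mark $c'$. The sets $\{z,c,b\}$ and $\{z',a,c'\}$ complete a solution.

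\emph{Some $w\in S\cup\{z,z'\}$ reaches the position of a mark $c\in C$.} By symmetry, suppose $c$ is an upper mark. If $w$ is $z$ or $z'$, choose a matching of height $\alpha$. If $w\in S$, replace $w$ by $z$, with the colour of $w$. Since $z$ is below $w$, this raises each height by zero or one, so again there is a matching of height $\alpha$. Complete it with $C\setminus\{c\}$. These $m-1$ triangles, $e$ and $\{w,c\}$ form a solution.

\emph{The point $o$ reaches $a$.} Just before this, complete a matching of height $\alpha-1$, leaving a lower mark $c$. These triangles and $\{z,c,b\}$ contain $a$ in the limit. With $\{a\}$, they form a solution.
\end{proof}

\subsection{Two spare vertices on one piece}

\begin{proof}[Proof of Lemma~\ref{lem:piece}]
Suppose $u<\zeta<u'$ for spare vertices $u,u'$ of colour $C$. Give $z,z'$ the other two colours. By Lemma~\ref{lem:deep}, there is a flat set $U^*\subseteq X\setminus e$ whose complement has at most $m-1$ points. Applying Proposition~\ref{prop:flat}(i) to the two witnesses, we see that $u,u',z,z'\in U^*$.

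Normalize the arguments of $U^*$ so that $z$ has argument $\zeta+\pi$. Then $u$ and $u'$ have arguments $u+2\pi$ and $u'$. Hence every point of $U^*\setminus C$ has argument in $(u+\pi,u'+\pi)$. A mark not of colour $C$ has position in $(u'-\pi,u+\pi)$, and so cannot belong to $U^*$.

Thus $U^*\cap Y\subseteq C\cup S$. Since $|U^*\cap Y|\geq2m-1$, the sets $C$ and $S$ are disjoint, and both lie in $U^*$. Each point of $C$ therefore has an argument within $\pi$ of those of all points of $S\cup\{z,z'\}$. It follows that no $C$-mark separates the positions of these thresholds, all of which lie in $(u,u')$. This contradicts Lemma~\ref{lem:gap}.
\end{proof}

\subsection{Vertices, left turns and straight crossings}

We now prove Lemma~\ref{lem:step}. Suppose the index increases at a point $q$. Either $q\in Y$, or $q$ is a crossing at which the walk turns left, goes straight, or turns right. In this subsection we treat the first three cases. Let $u,u'$ be spare vertices for the incoming and outgoing pieces, so that $u<\zeta<u'$ at $q$. Let $e$ be the incoming edge, with direction $\theta$.

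\medskip
\noindent\emph{A point of $Y$.}
Write the two edges as $vq$ and $qv'$. The positions of $v$ and $v'$ on their respective pieces are $\theta+\pi$ and $\theta+\gamma$, where $\gamma$ is the turning angle. Thus $v'<v$, and either $u<\zeta<v$ or $v'<\zeta<u'$. Accordingly, $\{z,u,v\}$ or $\{z,v',u'\}$ has $q$ in its convex hull. With $\{q\}$ and the corresponding witness, this is a solution.

\medskip
\noindent\emph{A left turn.}
Let $h$ be the outgoing edge. Only one of the four cells at $q$ is deep. Use one partition of $Y$ into triangles containing this cell to choose both spare vertices. It includes $e\cup\{u\}$ and $h\cup\{u'\}$, and its other $m-2$ triangles contain $q$ in their interiors.

First suppose $u'-u<\pi$, so that $q\in\operatorname{conv}\{z,u,u'\}$. If $u,u'$ have different colours, we have a solution. If they have the same colour and lie on the same side of $e$ or of $h$, Lemma~\ref{lem:split} applies. Otherwise, exchanging $u$ and $u'$ gives $m$ disjoint triangles containing the opposite cell at $q$. This is impossible, since that cell is not deep.

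Now suppose $u'-u>\pi$. Denote forward and backward endpoints by the subscripts $+$ and $-$. The cyclic order at $q$ is $e_+,u,h_+,e_-,u',h_-$. Consider the pairs
\[
\{e_+,u\},\qquad\{h_+,e_-\},\qquad\{u',h_-\}.
\]
Seen from a point of the opposite cell close to $q$, the angle from any member of one pair to any member of the next is less than $\pi$. So every triple with one point from each pair surrounds this point. These pairs and the pairs of equally coloured points form two perfect matchings on six points, and their union is bipartite. A bipartition gives two triangles containing the opposite cell. Again that cell is deep, a contradiction.

\medskip
\noindent\emph{A straight crossing.}
Let $h$ be the edge that crosses $e$. If a witness for $u$ has no triangle with side $h$, then $u$ is also spare on the outgoing piece, contrary to Lemma~\ref{lem:piece}. The same applies to $u'$. So the two witnesses contain triangles $h\cup\{y\}$ and $h\cup\{y'\}$.

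The flat sets chosen in the two right cells cannot both contain both endpoints of $h$. If they did, the endpoint to the right of $e$ would have position above $\theta+\pi$ in one cell and below $\theta$ in the other. By (b), it would have two different colours. We may therefore use a set $U$ that is flat in both right cells. Every triangle in either witness then has exactly one threshold, and $h$ contains a threshold.

Put $W=Y\setminus(e\cup h)$. At $q$, it has two systems of $m-2$ brackets. One leaves the marks $u,y$ unused, and the other leaves $u',y'$. If $\zeta$ lies between the two marks of either pair, we have a solution. This is immediate if their colours differ, and follows from (a) and Lemma~\ref{lem:split} if they agree. Hence
\[
u,y<\zeta<u',y'.
\]
Say $e$ has colours $A,B$. There are two possibilities for $h$, up to symmetry.

Suppose $h$ has colours $A,C$, so that $y,y'\in B$. Add $z$ to $W$ as a threshold of colour $A$. We check Lemma~\ref{lem:brackets} with $k=m-1$. The first system gives (L), with $z$ assigned to $u$. The second gives (U), with $z$ assigned to $u'$. For (I), an unused pair contributes at most one unless $s=A$. If $s=A$ and $\zeta\in I$, the pair and $z$ together contribute at most one. If $\zeta\notin I$, then $I$ misses one of the pairs. We obtain $m-1$ triangles, which form a solution with $e$ and $h$.

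Suppose $h$ has colours $A,B$, so that $y,y'\in C$. Put $c=\max(u,y)$ and $c'=\min(u',y')$. We check Lemma~\ref{lem:brackets} for $W\setminus\{c,c'\}$, with $k=m-2$. For (L), use the first system, replacing $c'$ by $\min(u,y)$ if necessary. Condition (U) is symmetric. An interval that misses one of the unused pairs satisfies (I). An interval that meets both contains $c$ and $c'$, and deleting these two marks cancels the possible excess. So the lemma applies, and Lemma~\ref{lem:split} gives a solution.

\subsection{Right turns}

In the last case, the two pieces have the same right cell, and we use the same sets $U,S$ for both. It is convenient to change notation. Let $e$ be the \emph{outgoing} edge, with forward endpoint $a$ and backward endpoint $b$. Let $h$ be the incoming edge, with forward endpoint $v$ and backward endpoint $a'$. At $q$, their positions satisfy
\[
a<v<b=a+\pi<a'=v+\pi.
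\]
Since $a'-a>\pi$, these two marks have the same colour, say $A$. Say that $b\in B$. Then $v$ has colour $B$ or $C$. All $A$-marks lie in $[a,a']$, and all other marks lie in $[v,b]$.

Let $u\in C$ be spare for $e$, with witness $Q$, and let $u'$ be spare for $h$, with witness $Q'$. As the index increases,
\[
v<u'<\zeta<u<b.
\]
The situation is symmetric under reversing the order of positions and exchanging $e$ with $h$. We work at a point $o$ of the outgoing piece close to $q$. At this point $a'-v<\pi$.

\begin{lemma}
\label{lem:test}
Colour $z$ with $A$. Let $x$ be a new point of colour $B$, whose direction from $o$ is sufficiently close to that of some mark in $U\setminus e$ of colour $B$ or $C$. Then $(Y\setminus e)\cup\{z,x\}$ can be partitioned into $m$ triangles containing $o$.
\end{lemma}

\begin{proof}
The set $(U\setminus e)\cup\{x\}$ is flat, with $x<b$. We apply Lemma~\ref{lem:brackets} to these marks and the thresholds $S\cup\{z\}$. Condition (U) follows from $Q$, with $z$ assigned to $u$.

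For (L), we check Hall's condition for a set $F$ of thresholds. If $z\notin F$, it follows from $Q$. If $z\in F$, take the lower marks of $F\setminus\{z\}$ in $Q'$. Replace $b$ by $x$ if it occurs, and discard $a$ if it occurs. At least $|F|-2$ marks remain. The marks $v,u'$ are not among them, and both are available to $z$.

For (I), the brackets of $Q$ contribute at most $m-1$. The remaining points $u,x,z$ contribute at most one, unless $s=A$, $u\in I$ and $\zeta\notin I$. In that case $I$ lies above $\zeta$ and misses $v,u'$. The brackets of $Q'$ then show that the points of $Y\setminus e$ contribute at most $m-1$, and $x$ adds at most one.
\end{proof}

Colour $z$ with $A$ and $z'$ with $B$. By Lemma~\ref{lem:deep}, there is a flat set $U^*\subseteq X\setminus e$ whose complement has at most $m-1$ points. It contains $u,z,z'$, because of $Q$. By Lemma~\ref{lem:test}, none of the points $x$ described there can be added to $U^*\setminus\{z'\}$ without destroying flatness. This has two consequences.

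First, $U^*$ contains no $B$-mark, since we could place $x$ next to it. Second, taking $x$ next to $u$, some point of $U^*$ has an argument at distance more than $\pi$ from that of $u$. This point must have colour $C$. Hence the arguments of $U^*\setminus C$ lie in an interval of length less than $\pi$.

Give $z$ the argument $\zeta+\pi$. Then the arguments of $U^*\setminus C$ lie in $(\zeta,u+\pi)$. In particular, every $A$-mark in $U^*$ is above $\zeta$, and its argument in $U^*$ equals its position.

Let $n_A,n_B,n_C$ count the colours in $S$, so their sum is $m-1$. Let $A^+,A^-$ be the numbers of $A$-marks above and below $\zeta$, and define $C^+,C^-$ similarly. Let $j$ be the number of $A$-marks in $U^*$, and let $f=|C\setminus U^*|$. Counting $U^*\cap Y$ gives
\[
2m-1\leq(m-f)+(n_A+n_B)+j,
\]
or equivalently
\begin{equation}
\label{eqn:count}
j\geq f+n_C.
\end{equation}

\medskip
\noindent\emph{The case $v\in C$.}
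The points $v,a'$ cannot both lie in $U^*$. Indeed, the argument of $v$ would be $v+2\pi$, since it is within $\pi$ of that of $z$, and $v+2\pi-a'>\pi$. So either $j<A^+$ or $f\geq1$. By \eqref{eqn:count}, $A^+\geq n_C+1$. The symmetric argument on $h$ gives $A^-\geq n_B+1$. Adding, we obtain the contradiction
\[
m-n_A=A^++A^-\geq n_B+n_C+2=m+1-n_A.
\]

\noindent\emph{The case $v\in B$.}
Now $u'\in C$. Suppose first that $j=0$. Then $f=n_C=0$, and equality in the count shows that $S\cup C\subseteq U^*$. As in the proof of Lemma~\ref{lem:piece}, the positions of $S\cup\{z,z'\}$ lie in one gap between $C$-marks.

In $Q'$, the mark $a$ is the lower mark of a $B$-threshold, and $b$ is the upper mark of an $A$-threshold. Give these thresholds the marks $a'$ and $v$ instead, and exchange their $C$-marks. The result is a witness for $u'$ on $e$. This contradicts Lemma~\ref{lem:gap}.

Thus $U^*$ contains an $A$-mark $w\leq a'$. A $C$-mark $c<\zeta$ belonging to $U^*$ would have argument $c+2\pi>w+\pi$, which is impossible. So $f\geq C^-$, and \eqref{eqn:count} gives $A^+\geq C^-+n_C$. Symmetrically, $A^-\geq C^++n_C$. Adding,
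\[
m-n_A\geq(m-n_C)+2n_C.
\]
Hence $n_A=n_C=0$ and $n_B=m-1$. This is impossible, because $b$ and $v$ are two marks of colour $B$. The proof of Lemma~\ref{lem:step} is complete. \qed

\section{Brackets on a line}
\label{sec:brackets}

It remains to prove Lemma~\ref{lem:brackets}. The tools are the integral max-flow min-cut theorem \cite{FF} and a standard uncrossing argument.

\subsection{Reduction to three integers}

For a colour $s$ and $y\in[-\infty,\infty]$, let $M_s(y)$ count the marks of colour $s$ at positions at most $y$. Let $N_s(y)$ count the thresholds \emph{not} of colour $s$ at positions at most $y$. Put $m_s=M_s(\infty)=N_s(\infty)$, so that $\sum_s m_s=2k$.

We will choose for each threshold a lower colour, different from its own. The third colour is then its upper colour. Let $L_s(y)$ count the thresholds at positions at most $y$ with lower colour $s$. It is enough to find integers $\ell_A,\ell_B,\ell_C$ with sum $k$, and a choice of lower colours, such that
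\begin{equation}
\label{eqn:capacity}
L_s(y)\leq f_s(y):=\min\{M_s(y),\ \ell_s+N_s(y)-M_s(y)\}
\end{equation}
for all $s$ and $y$.

To see this, take $y=\infty$ to get $L_s(\infty)=\ell_s$. The number of thresholds above $y$ with upper colour $s$ is then
\[
(m_s-\ell_s)-(N_s(y)-L_s(y))\leq m_s-M_s(y).
\]
So the lowest $\ell_s$ marks of colour $s$ can be used, in order, as lower marks, and the others can be used, in order, as upper marks.

For $\mathbf y=(y_A,y_B,y_C)$, let $G(\mathbf y)$ count the thresholds $p$ such that $p\leq y_s$ for both colours $s$ other than that of $p$. We claim that \eqref{eqn:capacity} can be satisfied if
\begin{equation}
\label{eqn:cut}
G(\mathbf y)\leq\sum_s f_s(y_s)\qquad\text{for all }\mathbf y.
\end{equation}
Setting three, and then two, coordinates equal to $-\infty$ shows that $f_s(-\infty)=0$ and $f_s\geq0$. Form a network with one directed path for each colour $s$, running up the line to the sink, with capacity $f_s(y)$ at $y$. Join the source to each threshold with capacity one. Join each threshold, with infinite capacity, to the paths of the other two colours at its position.

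Given a finite cut, let $y_s$ be the location of its last arc on the path of colour $s$, or $-\infty$ if there is none. The cut has capacity at least $\sum_s f_s(y_s)+k-G(\mathbf y)\geq k$. An integral flow of value $k$ chooses the lower colours, proving the claim.

For a set $R$ of colours, define
\[
\Lambda(R,\mathbf y)=G(\mathbf y)-\sum_{s\notin R}M_s(y_s)
+\sum_{s\in R}\big(M_s(y_s)-N_s(y_s)\big),
\]
and let $\lambda(R)$ be its maximum over $\mathbf y$. Then \eqref{eqn:cut} says that $\sum_{s\in R}\ell_s\geq\lambda(R)$ for every $R$. Condition (L) gives $\lambda(\varnothing)\leq0$.

Let $G',\lambda'$ be the corresponding quantities for the reversed line. Since $G(\mathbf y)-\sum_sN_s(y_s)=G'(\mathbf y)-k$, we have
\begin{equation}
\label{eqn:mirror}
\lambda(R)=\lambda'(R^c)-k+\sum_{s\in R}m_s.
\end{equation}
In particular, (U) gives $\lambda(\{A,B,C\})\leq k$. The remaining requirements are $\lambda(\{s\})\leq\ell_s\leq k-\lambda(\{s\}^c)$. Integers in these ranges with sum $k$ exist provided that
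\begin{equation}
\label{eqn:three}
\lambda(\{s\})+\lambda(\{s\}^c)\leq k,\qquad
\sum_s\lambda(\{s\})\leq k,\qquad
\sum_s\lambda(\{s\}^c)\leq2k.
\end{equation}

\subsection{Uncrossing}

\begin{proposition}
\label{prop:uncross}
Assume \textup{(L)}, \textup{(U)} and \textup{(I)}. If $R_1,\dots,R_j$ partition the three colours, then $\sum_i\Lambda(R_i,\mathbf y^i)\leq k$ for all $\mathbf y^1,\dots,\mathbf y^j$.
\end{proposition}

\begin{proof}
For each colour $s$, sort the coordinates $y_s^1,\dots,y_s^j$ into increasing order. One of these coordinates belongs to the index $i$ with $s\in R_i$. Move $s$ to the set indexed by the new location of that coordinate. The total of the terms involving $M_s$ and $N_s$ is unchanged. The sum of the terms $G(\mathbf y^i)$ does not decrease, because sorting makes the two conditions on each threshold hold simultaneously as often as possible.

We may therefore assume that $\mathbf y^1\leq\dots\leq\mathbf y^j$ coordinatewise. Discard any empty $R_i$, using $\lambda(\varnothing)\leq0$. If one set remains, the bound has already been proved. Below, square brackets denote indicators.

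Suppose two sets remain, say $\{B\}$ with vector $\mathbf y$ and $\{A,C\}$ with vector $\mathbf y'$. Each threshold of colour $A$ or $C$ contributes at most zero to the sum. A threshold $p$ of colour $B$ contributes
\[
[p\leq\min(y_A,y_C)]-[p\leq\max(y'_A,y'_C)].
\]
The marks contribute
\[
\big(M_B(y_B)-M_B(y'_B)\big)
+\sum_{s=A,C}\big(M_s(y'_s)-M_s(y_s)\big).
\]
If $\mathbf y\leq\mathbf y'$, the total is at most $E_B(I)$ for $I=(\min(y_A,y_C),\max(y'_A,y'_C)]$, and (I) applies. If $\mathbf y'\leq\mathbf y$, only the $k$ points of colour $B$ can contribute positively, and each contributes at most one.

Finally, suppose three sets remain, say $\{A\},\{B\},\{C\}$ in this order. An $A$-threshold $p$ contributes at most $[p\leq\min(y^1_B,y^1_C)]$. A $B$-threshold contributes at most $[p\leq\min(y^2_A,y^2_C)]$. By (L), the thresholds of these two colours together contribute at most
\[
D=M_B(y^1_B)+M_C(y^1_C)+M_A(y^2_A)+M_C(y^2_C).
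\]
Each of the $k-m_C$ thresholds of colour $C$ contributes at most one. Since $y^1_A\leq y^3_A$ and $y^2_B\leq y^3_B$, the marks contribute at most $m_C-D$. The total is at most $k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:brackets}]
Proposition~\ref{prop:uncross} gives the first two inequalities in \eqref{eqn:three}. By \eqref{eqn:mirror}, the third is the second for the reversed line.
\end{proof}

\section{Concluding remarks}
\label{sec:conclusion}

\subsection{The second uncoloured point}

The point $z'$ enters a solution only through Lemmas~\ref{lem:deep} and~\ref{lem:split} and the first event in the proof of Lemma~\ref{lem:gap}. The basic obstacle to removing it appears in Lemma~\ref{lem:split}. If two $AB$-edges are used as parts, then the $m$ points of $C$ cannot all be placed in the remaining $m-1$ parts. A proof with one uncoloured point would have to move from such a crossing to one involving all three colours, while keeping $z$ in use. We have not been able to do this in general.

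\subsection{Open questions}

Besides the case of one uncoloured point, two questions are suggested by the proof. First, can $z$ and $z'$ always be placed in different parts? This would allow them to form a fourth colour class.

Second, does Theorem~\ref{thm:minmax} hold under the weaker hypothesis $\delta_o(W)\geq k$? Lemma~\ref{lem:deep} allowed us to avoid this question. A positive answer would characterize the coloured Tverberg points in the plane by their depth. Their algorithmic recognition was studied by Agarwal, Sharir and Welzl \cite{ASW}.

\end{document}
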